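\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathcal D}
\newcommand{\h}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The G-Closure of Stable Space-Time Composites\\ in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the effective media of one-dimensional composites whose density and stiffness oscillate in space and time within given intervals, under the requirement that the energy of waves stays bounded. The only restriction is that effective waves cannot outrun the fastest constituent. Every hyperbolic tensor with positive density and strictly smaller speeds is attained exactly by a periodic checkerboard of arbitrarily small contrast, in which the energy is bounded uniformly for all data and all times. In particular, the impedance bounds that hold for laminates fail for stable composites in general.
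\end{abstract}

\section{Introduction}

This paper is about composites whose microstructure changes in time as well as in space, such as a transmission line with rapidly switched inductances and capacitances. Waves in such a \emph{dynamic material} obey
\begin{equation}\label{eq:wave}
 \partial_t(\rho\,\partial_t u)-\partial_x(a\,\partial_x u)=0,\qquad
 (\rho,a)(t,x)\in K=[\rho_1,\rho_2]\times[a_1,a_2],
\end{equation}
where $0<\rho_1<\rho_2$ and $0<a_1<a_2$. When the microstructure becomes fine, one hopes to replace \eqref{eq:wave} by an equation with constant coefficients,
\begin{equation}\label{eq:eff}
 \divv(\A\nabla u)=0,\qquad
 \A=\begin{pmatrix}\rho_*&b_*\\ b_*&-a_*\end{pmatrix},\qquad \nabla=(\partial_t,\partial_x).
\end{equation}
We call $\A$ \emph{hyperbolic} if $\rho_*>0$ and $\det\A<0$. Its wave speeds $c_-<c_+$ are the roots of $\rho_*c^2-2b_*c-a_*$, and its impedance is $Z_*=\sqrt{-\det\A}$. The \emph{G-closure problem} asks which tensors can occur.

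For static media $\rho_*$ and $1/a_*$ are the averages of $\rho$ and $1/a$ \cite{BLP78}. The static theory extends to coefficients of uniformly bounded variation in time \cite{CS78,CCMM11}. Fast oscillations in time are different, because they pump energy into the wave. Exponential growth occurs in temporal and supersonic laminates \cite{Cas67,CS84} and in checkerboards \cite{LW06}. A composite can be used as a material only if it is \emph{stable}, that is, if the energy remains bounded as the microstructure is refined.

The G-closure problem in space-time was posed by Lurie \cite{Lur98}, who treated constituents of equal impedance $\sqrt{\rho a}$ and showed that this impedance is inherited by the composite. For a laminate with normal $(n_t,n_x)$, in which $\kappa=\rho n_t^2-an_x^2$ does not change sign, one has $Z_*^2=\langle\rho a/\kappa\rangle/\langle1/\kappa\rangle$. So $Z_*$ lies between the impedances of the constituents. The same bounds appear in the stable G-closure of \cite{Lur04,Lur07}, where stability is a condition on effective parameters and not an energy estimate. Mattei and Milton \cite{MM17b} found particular checkerboards without growing modes. To our knowledge, the set of effective tensors of composites with bounded energy has not been determined.

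We determine this set, up to its boundary, among the hyperbolic tensors. With $c=\sqrt{a_2/\rho_1}$, the G-closure $G(K)$ of stable composites satisfies
\[
 \{\A : |c_\pm|<c\}\subset G(K)\subset\{\A : |c_\pm|\le c\},
\]
see Corollary~\ref{cor:G}. No bound on the impedance remains, however small $K$ is. For example, a contrast of one percent suffices for a stable composite with half the wave speed and a thousand times, or a thousandth of, the impedance of its constituents.

Let us explain the construction. We modulate a static layered medium at two frequencies close to edges of its band gaps. A modulation of size $\eps$ with detuning $\eps^2$ changes the effective tensor by an amount of order one and of either sign. The difficulty is stability, since every crossing of two dispersion branches can lead to parametric amplification. We use the commensurate geometry of Milton and Mattei \cite{MM17a}, in which there are only finitely many crossings, and decouple all of them by the implicit function theorem. This requires a biorthogonality relation for products of Bloch waves, of the kind known from inverse spectral theory \cite{PT87,Kri89}. Near zero frequency the coupling has to be kept. There an interlacing condition gives stability, and it can be met for every effective speed below that of the background.

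Section~\ref{sec:checker} reduces the stability and the effective tensor of a checkerboard to finite matrices. In Section~\ref{sec:constr} we construct stable checkerboards with a prescribed diagonal tensor. Section~\ref{sec:G} passes to general tensors and to the G-closure.

\section{Checkerboards}\label{sec:checker}

A \emph{checkerboard} is a positive function $\sigma$ of $z=(t,x)$ with a constant value $\sigma_{n,j}$ on each square $(n,n+1)\times(j,j+1)$, and with odd integer periods $N$ in $t$ and $P$ in $x$. Averages over a period cell are written $\langle\cdot\rangle$. We consider weak solutions $u\in H^1_{\rm loc}$ of
\begin{equation}\label{eq:sigma}
 \partial_t(\sigma u_t)=\partial_x(\sigma u_x),
\end{equation}
together with their stream functions $\psi$, defined by $\psi_t=\sigma u_x$ and $\psi_x=\sigma u_t$. On each square $u=f(x+t)+g(x-t)$ and $\psi=\sigma(f-g)+\text{const}$. Following the characteristics solves the Cauchy problem uniquely from any line $t=s+wx$ with $|w|<1$, and the propagation speed is at most one.

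\subsection{Stability}

We begin with the reduction to a lattice that underlies the field patterns of \cite{MM17a}. At an integer time put
\[
 \ell_j(y)=(u_t+u_x)(j+y),\qquad r_j(y)=(u_t-u_x)(j+1-y),\qquad 0<y<1.
\]
During the next unit of time $\sigma$ is static, with values $\sigma_j$. Continuity of $u_t$ and $\sigma u_x$ at $x=j$ gives, separately for each $y$,
\begin{equation}\label{eq:step}
 V_j=\frac{\sigma_{j-1}r_{j-1}+\sigma_j\ell_j}{\sigma_{j-1}+\sigma_j},\qquad
 r_j^{\rm new}=2V_j-\ell_j,\qquad \ell_{j-1}^{\rm new}=2V_j-r_{j-1}.
\end{equation}
Here $V_j(y)$ is the value of $u_t$ at $x=j$ at time $y$ of the step. The step preserves $\sum_j\sigma_j(|\ell_j|^2+|r_j|^2)$.

At the end of the step $\sigma$ jumps, while $\sigma u_t$ and $u_x$ are continuous. For the parts of $(\ell_j,r_j)$ that are even and odd under $y\mapsto1-y$, this means respectively
\begin{itemize}
\item[(E)] $\sigma_j(\ell_j+r_j)$ and $\ell_j-r_j$ are continuous,
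\item[(O)] $\ell_j+r_j$ and $\sigma_j(\ell_j-r_j)$ are continuous.
\end{itemize}
Let $M$ and $M'$ be the maps on sequences $(\ell_j,r_j)$ from time $0^+$ to $N^+$ under rules (E) and (O). Their restrictions to sequences with multiplier $e^{iPk}$ under $j\mapsto j+P$ are $2P\times2P$ matrices $M(k)$ and $M'(k)$. The pair $(u,\psi/\sigma)$ evolves like $(u_t,u_x)$, but with (E) and (O) exchanged.

We call $M$ \emph{regular} at $k_0$ if, for real $k$ near $k_0$,
\begin{equation}\label{eq:regular}
 M(k)=\sum_l e^{iN\omega_l(k)}\Pi_l(k)
\end{equation}
with real analytic functions $\omega_l$ and analytic complementary projections $\Pi_l$. The checkerboard is regular if $M$ and $M'$ are regular at every real $k_0$.

\begin{lemma}\label{lem:regular}
Suppose that for each $k_0\in[0,\pi/(2P)]$ the eigenvalues of $M(k)$ are unimodular for real $k$ near $k_0$. Suppose also that each eigenvalue of $M(k_0)$ is either simple, or double and semisimple with two branches of different slopes. Then the checkerboard is regular.
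\end{lemma}

\begin{proof}
On the spectral subspace belonging to a double eigenvalue we have $M(k)=\lambda_0I+(k-k_0)L(k)$, where $L$ is analytic and $L(k_0)$ has distinct eigenvalues. Thus $M$ is regular on $[0,\pi/(2P)]$, and by complex conjugation on $[-\pi/(2P),0]$.

The pairing $\sum_j\sigma_j(\ell_j\bar\ell_j'+r_j\bar r_j')$ of an (E)-solution with an (O)-solution is conserved. Hence $M'(k)$ is the inverse adjoint of $M(k)$, and one is regular where the other is. The map $(\ell_j,r_j)\mapsto(-1)^j(\ell_j,-r_j)$ anticommutes with \eqref{eq:step} and exchanges (E) with (O). Since $N$ and $P$ are odd, it shows that $M(k+\pi/P)$ is similar to $-M'(k)$. This covers a full period $2\pi/P$.
\end{proof}

We need the resulting energy estimate also in moving frames.

\begin{theorem}\label{thm:energy}
Let $\sigma$ be regular, $|w|<1$ and $\Sigma_s=\{t=s+wx\}$. There is a constant $C$ such that all solutions of \eqref{eq:sigma} satisfy
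\[
 \|\nabla u\|_{L^2(\Sigma_s)}\le C\|\nabla u\|_{L^2(\Sigma_{s'})}\qquad\text{for all }s,s'\in\R.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:regular} and compactness, the powers $M(k)^n$, $n\in\Z$, are uniformly bounded for real $k$. They are trigonometric polynomials of exponential type at most $N|n|+P$, so $\|M(k)^n\|\le Ce^{(N|n|+P)|\operatorname{Im}k|}$. This gives $|\operatorname{Im}\omega_l(k)|\le|\operatorname{Im}k|$, and therefore $|\omega_l'|\le1$ on the real axis. The same holds for $M'$.

Let $E_0$ be the $L^2$-norm of $\nabla u$ at time $0^+$. The state on the block $Pm<x<P(m+1)$ at a time $t\in N\Z$ is a finite sum of terms
\[
 Z(t,m)=\int_I e^{i(Pmk+t\omega_l(k))}\varphi(k)\,dk,\qquad \|\varphi\|_{L^2(I)}\le CE_0,
\]
where $\varphi$ has values in $\C^{2P}\otimes L^2(0,1)$. We use this formula for all real $t$. The map $k\mapsto k+w\omega_l(k)$ has derivative at least $1-|w|$. Bessel's inequality therefore gives
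\[
 \sum_m\|Z(s+wPm+\tau,m)\|^2\le CE_0^2
\]
uniformly in $s$ and $\tau$, and likewise for $\partial_tZ$. By Sobolev's inequality we may take the supremum over any bounded range of $\tau$ inside the sum. The energy on the part of $\Sigma_s$ above one block is controlled by the energy in boundedly many neighbouring blocks at a nearby earlier time in $N\Z$. Hence $\|\nabla u\|_{L^2(\Sigma_s)}\le CE_0$. The same argument applies to $(u,\psi)$ in place of $\nabla u$.

For the reverse inequality take a second solution $(u',\psi')$ with arbitrary data in $C_c^\infty$ at $t=0$. The form $u'\,d\psi+\psi'\,du$ is closed, so its integrals over $\{t=0\}$ and $\Sigma_{s'}$ agree. By what we have just shown,
\[
 \Big|\int_{t=0}(u'\sigma u_t+\psi'u_x)\,dx\Big|\le C\|\nabla u\|_{L^2(\Sigma_{s'})}\|(u',\psi')\|_{L^2(t=0)}.
\]
Thus $E_0\le C\|\nabla u\|_{L^2(\Sigma_{s'})}$.
\end{proof}

\subsection{The Effective Tensor}

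To perturb the eigenvalues of $M(k)$ we describe them by a Hermitian form. Put
\[
 \partial_+u(n,j)=u(n+1,j+1)-u(n,j),\qquad \partial_-u(n,j)=u(n+1,j)-u(n,j+1).
\]
Solutions satisfy $\partial_\pm\psi=\pm\sigma\partial_\pm u$, as in the theory of discrete analytic functions \cite{Duf56}. Adding the increments of $\psi$ around the four neighbours of a vertex gives
\begin{equation}\label{eq:vertex}
 (\sigma\partial_-u)(n,j)-(\sigma\partial_-u)(n-1,j-1)+(\sigma\partial_+u)(n,j-1)-(\sigma\partial_+u)(n-1,j)=0.
\end{equation}
This determines row $n+1$ of the vertex values from rows $n$ and $n-1$, and conversely. It is the Euler--Lagrange equation of
\[
 B_\sigma(u,v)=\tfrac12\big\langle\sigma(\partial_+u\,\partial_-v+\partial_-u\,\partial_+v)\big\rangle .
\]
For $\xi=(\omega,k)\in\R^2$ and periodic functions $\phi,\chi$ on $\Z^2$ we define
\[
 H_\sigma(\xi)(\phi,\chi)=B_\sigma\big(e^{i\xi\cdot z}\phi,\overline{e^{i\xi\cdot z}\chi}\big).
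\]
Then $\phi\in\ker H_\sigma(\xi)$ if and only if $e^{i\xi\cdot z}\phi$ solves \eqref{eq:vertex}.

We will repeatedly use Schur complements. If $H$ is nondegenerate on the $\ell^2$-orthogonal complement of a subspace $\mathcal K$, then each $\phi\in\mathcal K$ has a unique lift $\tilde\phi\in\phi+\mathcal K^\perp$ with $H(\tilde\phi,\mathcal K^\perp)=0$. The \emph{reduced form} $\h(\phi,\chi)=H(\tilde\phi,\tilde\chi)$ on $\mathcal K$ has a kernel isomorphic to that of $H$. Its derivative with respect to $\sigma$ in the direction $s$ is $H_s(\tilde\phi,\tilde\chi)$.

\begin{lemma}\label{lem:vertex}\hfill
\begin{enumerate}[(i)]
\item If $|Pk|<\pi$ and $(e^{iN\omega},k)\ne(1,0)$, then $\ker H_\sigma(\omega,k)\cong\ker(M(k)-e^{iN\omega})$.
\item Suppose that $\ker H_\sigma(0)$ consists of the constants. Then for each $\eta\in\R^2$ there is a Lipschitz solution $U_\eta$ of \eqref{eq:sigma} such that $U_\eta-\eta\cdot z$ is periodic, and its state is a fixed vector of $M(0)$. There is a symmetric matrix $\A_\sigma$ with
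\[
 \big\langle\sigma(\partial_tU_\eta,-\partial_xU_\eta)\big\rangle=\A_\sigma\eta .
\]
The reduced form of $H_\sigma(\xi)$ on the constants is $\A_\sigma\xi\cdot\xi+O(|\xi|^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A state that does not depend on $y$ evolves by $M$. Its solution has
\[
 u(0,j+1)-u(0,j)=\tfrac12(\ell_j-r_j),\qquad u(1,j)-u(0,j)=V_j.
\]
If these differences vanish, then $\ell_j=r_j$ and $\sigma_j\ell_j=-\sigma_{j-1}\ell_{j-1}$. For $e^{iPk}\ne-1$ this forces the state to vanish. So the states with multiplier $e^{iPk}$ correspond bijectively to the solutions of \eqref{eq:vertex} whose differences have this multiplier, modulo constants. If one of the two multipliers $e^{iN\omega}$, $e^{iPk}$ differs from $1$, exactly one choice of the constant turns an eigenvector into a Bloch solution. This proves (i).

In (ii), the functional $B_\sigma(\eta\cdot z,\cdot)$ annihilates the constants. Hence \eqref{eq:vertex} has a real solution $\eta\cdot z+\chi_\eta$ with $\chi_\eta$ periodic of mean zero, and the correspondence above gives $U_\eta$. Its stream function satisfies $\langle\psi_t\pm\psi_x\rangle=\langle\partial_\pm\psi\rangle=\pm\langle\sigma\partial_\pm U_\eta\rangle$. It follows that
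\[
 \big\langle\sigma(\partial_tU_\eta,-\partial_xU_\eta)\big\rangle\cdot\eta'=B_\sigma(U_\eta,\eta'\cdot z)=B_\sigma(U_\eta,U_{\eta'}),
\]
which is symmetric. Finally,
\begin{equation}\label{eq:lift}
 e^{-i\xi\cdot z}\,\partial_\pm\big(e^{i\xi\cdot z}(1+i\chi_\xi)\big)=i\,\partial_\pm U_\xi+O(|\xi|^2).
\end{equation}
So $1+i\chi_\xi$ differs from the lift of $1$ by $O(|\xi|^2)$, and the reduced form is $B_\sigma(U_\xi,U_\xi)+O(|\xi|^3)$.
\end{proof}

\section{Construction of Stable Checkerboards}\label{sec:constr}

From now on $P=13$ and $\Gamma=(2\pi/N)\Z$. Frequencies are taken modulo $2\pi$.

\subsection{The Static Background}

Let $\sigma$ be static. A \emph{wave} of frequency $\omega$ is a solution, modulo constants, for which $\sqrt\sigma\,(u_t+u_x,u_t-u_x)=e^{i\omega t}(F^+,F^-)(x)$. Inside a layer $F^\pm$ is a multiple of $e^{\pm i\omega x}$. At $x=j$ the vector $F$ is multiplied by
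\[
 R_j=\begin{pmatrix}\cosh\gamma_j&\sinh\gamma_j\\ \sinh\gamma_j&\cosh\gamma_j\end{pmatrix},\qquad \gamma_j=\tfrac12\log\frac{\sigma_j}{\sigma_{j-1}}.
\]
We identify a wave with $F(0^+)\in\C^2$. Its transfer matrix over one period is
\[
 T(\omega)=R_{13}E\cdots R_1E\in SL_2(\C),\qquad E=\diag(e^{i\omega},e^{-i\omega}).
\]
The trace $\D=\tr T$ is real and even, and $\D(\omega+\pi)=-\D(\omega)$, $T(0)=I$. Thus $\D(\omega)=d(\cos\omega)$ with an odd polynomial $d$ of degree at most $13$ and $d(1)=2$. Integration along the diagonals of a square gives
\begin{equation}\label{eq:diag}
 \partial_\pm u(n,j)=\frac{\sin\omega}{\omega}\,e^{i\omega(n+1/2)}\,\sigma_j^{-1/2}F^\pm(j+\tfrac12).
\end{equation}

Suppose that all gaps are open, in the sense that
\begin{equation}\label{eq:gaps}
 (-1)^n\D(\pi n/13)>2\qquad(1\le n\le12).
\end{equation}
By the intermediate value theorem, $d-2\cos13k$ then has $13$ simple roots in $(-1,1]$ for $0\le13k<\pi$. The form $H_\sigma$ is block diagonal with respect to the time harmonics $e^{i\Omega n}$, $\Omega\in\Gamma$. For $u=e^{i\omega n}\phi_j$ we have
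\begin{equation}\label{eq:jacobi}
 B_\sigma(u,\bar u)=\big\langle\sigma_j\big(2\operatorname{Re}\phi_{j+1}\bar\phi_j-\cos\omega\,(|\phi_j|^2+|\phi_{j+1}|^2)\big)\big\rangle .
\end{equation}
This is a self-adjoint eigenvalue problem of size $13$ for $\cos\omega$. Its eigenvalues are the roots just found, so they are simple, and the derivative of \eqref{eq:jacobi} in $\omega$ has the sign of $\sin\omega$. The eigenvalues of $M(k)$ are the $26$ numbers $e^{iN\omega}$ with $\D(\omega)=2\cos13k$, where $\omega=0$ counts twice for $k=0$.

Multiple eigenvalues with $0\le k\le\pi/26$ therefore come from $\omega=0$ and from \emph{collisions}. By a collision we mean two different frequencies $\omega,\omega'$ with $\omega-\omega'\in\Gamma$ and $\D(\omega)=\D(\omega')\in[0,2]$. We choose a background in which they are as simple as possible.

\begin{lemma}\label{lem:background}
Let two signs and an open interval $J\subset(0,\infty)\setminus\{1\}$ be given. There are static $\sigma^0$ arbitrarily close to $1$ and satisfying \eqref{eq:gaps}, with odd $N$ and $\Omega_1,\Omega_2\in\Gamma\cap(0,\pi/2)$, such that the following holds. We write $\Omega_{-\nu}=-\Omega_\nu$.
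\begin{enumerate}[(i)]
\item $\D(\Omega_1)=\D(\Omega_2)=2$. The numbers $\beta_\nu=-169/\D'(\Omega_\nu)$, $\nu=1,2$, have the given signs, and $|\beta_2/\beta_1|\in J$.
\item The two roots of $\D-2$ near $\Omega_1,\Omega_2$ form a submersion at $\sigma^0$ on the space of static media.
\item No difference $\Omega_\mu-\Omega_\nu$ with $\mu,\nu\in\{\pm1,\pm2\}$ equals $\pm\Omega_1$ or $\pm\Omega_2$.
\item Every collision has $\D'(\omega)\ne\D'(\omega')$ and $\D(\omega)\ne0$. If $\D(\omega)=2$, then $\omega,\omega'\in\{0,\pm\Omega_1,\pm\Omega_2\}$. Otherwise no third frequency collides with $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\sigma_0=1$ and prescribe $\sum_j\gamma_je^{2\pi ijn/13}=\vartheta y_n$ for $1\le n\le6$, with $y_n>0$ and small $\vartheta>0$. At $\omega=\pi n/13$ the matrix $(-1)^nT$ is the product of the $E^{-j}R_jE^j$. It is the exponential of a traceless matrix of the form $\vartheta y_n\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\vartheta^2)$. Hence
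\[
 (-1)^n\D(\pi n/13)=2+\vartheta^2y_n^2+O(\vartheta^3),
\]
and this may be differentiated in $y$. We obtain \eqref{eq:gaps}. These six values are affine coordinates for $d$, so $y\mapsto d$ is a local diffeomorphism. This gives (ii).

The terms of $T$ that are linear in $\gamma$ are off-diagonal, so $\D=2\cos13\omega+O(\vartheta^2)$ in $C^2$. For even $n$, the function $\D-2$ thus has roots $\pi n/13\pm\vartheta y_n/13+O(\vartheta^2)$, at which $\D'=\mp26\,\vartheta y_n+O(\vartheta^2)$. We take for $\Omega_1$ one of the roots with $n=2$ and for $\Omega_2$ one with $n=6$. Suitable choices of the roots and of $y_2/y_6$ give (i). Property (iii) holds because $\{0,\pm2,\pm4,\pm6\}$ and $\{\pm1,\pm3\}$ are disjoint modulo $13$. By (ii), a small change of $\sigma$ moves $\Omega_1,\Omega_2$ into $\Gamma$ if $N$ is large.

We now keep $N,\Omega_1,\Omega_2$ fixed. We can still add to $d$ any small polynomial
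\[
 x(x^2-1)(x^2-\cos^2\Omega_1)(x^2-\cos^2\Omega_2)\,Q(x^2),\qquad \deg Q\le3,
\]
and we claim that (iv) holds for almost every $Q$. Call $\omega$ \emph{pinned} if the factor in front of $Q$ vanishes at $x=\cos\omega$. All pinned frequencies lie in $\Gamma'=(\pi/2N)\Z$.

If $\omega\notin\Gamma'$, the frequencies in $\omega+\Gamma$ are not pinned and have different values of $\cos^2$, since $N$ is odd. So $Q$ controls independently the values of $\D$ at three of them, or the values of $\D$ and $\D'$ at two of them. A violation of (iv) at $\omega$ thus imposes two independent affine conditions on $Q$. As $\omega$ is a single parameter, these $Q$ form a null set.

On the finite set $\Gamma'$ we exclude finitely many hyperplanes. Then $\D\notin\{0,\pm2\}$ at frequencies that are not pinned, and $|\D|$ takes the same value at two frequencies only if both are pinned or both have the same $\cos^2$. Since $\pi\notin\Gamma$, two kinds of collisions remain. The first is $\omega'=-\omega$ with $0<\D(\omega)<2$, where $\D'(\omega')=-\D'(\omega)\ne0$. The second is within $\{0,\pm\Omega_1,\pm\Omega_2\}$, where $\D'$ takes five different values by (i).
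\end{proof}

\subsection{Independence of the Couplings}

Fix $\sigma^0$ as in Lemma~\ref{lem:background}. For each $\omega\in(-\pi,\pi)\setminus\{0\}$ with $\D(\omega)\in(0,2]$ we choose one eigenvector of $T(\omega)$ for each of its eigenvalues, compatibly with complex conjugation. For $\omega=0$ we take the two waves
\begin{equation}\label{eq:static}
 t\quad\text{and}\quad a_0\int_0^x\frac{dx'}{\sigma^0},\qquad\text{where } a_0=\langle1/\sigma^0\rangle^{-1}.
\end{equation}
These are the \emph{Bloch waves}, and the eigenvalue of $T$ is called their multiplier. The next lemma says that a modulation can couple any pairs of them independently.

\begin{lemma}\label{lem:products}
Let $0\ne\Omega\in\Gamma$. Consider the unordered pairs $\{u,u'\}$ of Bloch waves, possibly equal, whose frequencies add up to $\Omega$ and whose multipliers are reciprocal. For periodic $s$, the numbers $B_s(u,u')$ depend only on the vector $\hat s\in\C^{13}$ with $\hat s_j=N^{-1}\sum_ns_{n,j}e^{i\Omega n}$. They are linearly independent functionals of $\hat s$.
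\end{lemma}

\begin{proof}
Let $F$ and $G$ be waves of frequencies $\omega$ and $\Omega-\omega$. Put
\[
 X_j=(F^+G^-)(j+\tfrac12),\qquad Y_j=(F^-G^+)(j+\tfrac12),\qquad 0\le j<13,
\]
and extend $X,Y$ linearly to tensors $W\in\C^2\otimes\C^2$. By \eqref{eq:diag}, $B_s(u,u')$ is a nonzero multiple of $\sum_j\hat s_j(X_j+Y_j)/\sigma^0_j$. We have to show that the vectors $X+Y$ are independent.

Let $\mathcal T(\omega)=T(\omega)\otimes T(\Omega-\omega)$. It preserves the nondegenerate bilinear form
\[
 (F\otimes G\,|\,F'\otimes G')=\det(F,F')\det(G,G').
\]
Let $F',G'$ have frequencies $\omega'$ and $\Omega-\omega'$. The product of the two determinants is continuous at the interfaces. Across layer $j$ it increases by $-2i\sin(\omega-\omega')(X_jY_j'-Y_jX_j')$. Writing $[W,W']=\sum_j(X_jY_j'-Y_jX_j')$, we obtain
\begin{equation}\label{eq:green}
 \big(\mathcal T(\omega)W\,\big|\,\mathcal T(\omega')W'\big)-(W|W')=-2i\sin(\omega-\omega')\,[W,W'].
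\end{equation}

Let $\mathcal Z$ be the set of $\omega$ with $\D(\omega)=\D(\Omega-\omega)\in(0,2]$, and let $\mathcal V_\omega=\ker(\mathcal T(\omega)-I)$. Two points of $\mathcal Z$ cannot differ by $\pi$. So \eqref{eq:green} shows that different spaces $\mathcal V_\omega$ are orthogonal for $[\cdot,\cdot]$. Differentiating \eqref{eq:green} in $\omega'$ gives
\[
 2i\,[W,W']=\big(W\,\big|\,\mathcal T'(\omega)W'\big)\qquad(W,W'\in\mathcal V_\omega).
\]
The range of $\mathcal T(\omega)-I$ is the $(\cdot|\cdot)$-orthogonal complement of $\mathcal V_\omega$. If $[\cdot,\cdot]$ were degenerate on $\mathcal V_\omega$, then $\det(\mathcal T-I)$ would therefore vanish at $\omega$ to an order greater than $\dim\mathcal V_\omega$. Now $\dim\mathcal V_\omega\ge2$, because $\mathcal V_\omega$ is the space of intertwiners of two $2\times2$ matrices with the same characteristic polynomial. On the other hand,
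\[
 \det(\mathcal T(\omega)-I)=\big(\D(\omega)-\D(\Omega-\omega)\big)^2,
\]
and this vanishes to order exactly two by Lemma~\ref{lem:background}\,(iv).

Hence $[\cdot,\cdot]$ is nondegenerate on $\mathcal V=\bigoplus_{\omega\in\mathcal Z}\mathcal V_\omega$, and $W\mapsto(X,Y)$ is injective there. Different unordered pairs of Bloch waves give independent elements $F\otimes G+G\otimes F$ of $\mathcal V$. Such an element is mapped to $(X+Y,X+Y)$, which proves the claim.
\end{proof}

We now define the nonlinear quantities that the modulation has to control.

Consider first one of the finitely many collisions $\{\omega,\omega'\}$ with $\D(\omega)=2\cos13k_c\in(0,2)$, where $0<k_c<\pi/26$. Let $u,u'$ be its Bloch waves with multiplier $e^{13ik_c}$. Reduce $H_\sigma(\xi)$, for $(\xi,\sigma)$ near $((\omega,k_c),\sigma^0)$, to the two-dimensional kernel of $H_{\sigma^0}(\omega,k_c)$. For $\sigma=\sigma^0$ the reduced matrix is diagonal. Its entries vanish simply on the two bands, whose slopes $-26\sin(13k_c)/\D'$ are different. So for $\sigma$ near $\sigma^0$ the diagonal entries have a unique common zero $\xi_c(\sigma)$. Let $g_c(\sigma)\in\C$ be the off-diagonal entry at this point. Then
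\begin{equation}\label{eq:dg}
 dg_c(\sigma^0)s=B_s(u,\bar u').
\end{equation}

The kernel of $H_{\sigma^0}(0)$ is spanned by $\phi_0=1$ and the Bloch waves $\phi_\nu$ of frequency $\Omega_\nu$, $\nu\in\{\pm1,\pm2\}$, where $\phi_{-\nu}=\bar\phi_\nu$. Let $\h_{\mu\nu}(\xi,\sigma)$ be the reduced $5\times5$ matrix. Complex conjugation gives $\h_{-\mu,-\nu}(-\xi)=\overline{\h_{\mu\nu}(\xi)}$. Constants solve \eqref{eq:vertex} for every $\sigma$, so $\h_{0\nu}=O(|\xi|)$ and $\h_{00}=O(|\xi|^2)$. For $\sigma=\sigma^0$ the matrix is diagonal. With $\rho_0=\langle\sigma^0\rangle$, $\A_0=\diag(\rho_0,-a_0)$ and a normalization of $\phi_1,\phi_2$, its entries are
\begin{equation}\label{eq:h0}
 \h_{00}=\A_0\xi\cdot\xi+O(|\xi|^3),\qquad
 \h_{\pm\nu,\pm\nu}=(1+O(|\xi|))\big(\pm\omega-\beta_\nu k^2+O(k^4)\big)\quad(\nu=1,2).
\end{equation}
The first formula follows from \eqref{eq:lift}, with $U_\xi$ given by \eqref{eq:static}. The second follows from \eqref{eq:jacobi} and the band equation $\D=2\cos13k$.

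Let $\Phi(\sigma)$ be the list of the following quantities, all of which vanish at $\sigma^0$:
\begin{itemize}
\item the numbers $g_c\in\C$,
\item the gradients $\nabla_\xi\h_{01},\nabla_\xi\h_{02}\in\C^2$ at $\xi=0$,
\item the entries $\h_{11},\h_{22}\in\R$ and $\h_{1,-1},\h_{2,-2},\h_{12},\h_{1,-2}\in\C$ at $\xi=0$.
\end{itemize}
The last six entries determine all of $\h(0,\sigma)$.

\begin{lemma}\label{lem:submersion}
The derivative $d\Phi(\sigma^0)$ is onto. It has a right inverse that maps the components $\nabla_\xi\h_{01},\nabla_\xi\h_{02}$ to functions $s$ containing only the time harmonics $\pm\Omega_1,\pm\Omega_2$.
\end{lemma}

\begin{proof}
The derivative of $\h_{\mu\nu}(0,\cdot)$ is $B_s(\phi_\mu,\bar\phi_\nu)$. By \eqref{eq:lift}, that of $\eta\cdot\nabla_\xi\h_{0\nu}(0,\cdot)$ is $iB_s(U_\eta,\bar\phi_\nu)$. Together with \eqref{eq:dg}, this shows that each component of $d\Phi$ involves a single time harmonic of $s$.

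The static part of $s$ enters only $\h_{11}$ and $\h_{22}$. By \eqref{eq:h0}, their derivatives are minus the derivatives of the two band edges, and these are independent by Lemma~\ref{lem:background}\,(ii). The other components belong to pairs of Bloch waves, no two of which are equal or conjugate. After conjugating some components we may assume that the sum of frequencies of each pair is $2\pi l/N$ with $1\le l\le(N-1)/2$. For real $s$ the corresponding vectors $\hat s\in\C^{13}$ can be prescribed independently. We conclude by applying Lemma~\ref{lem:products} for each $l$.
\end{proof}

\subsection{Prescribing the Effective Tensor}

We can now decouple all crossings away from $\xi=0$ and choose the coupling at $\xi=0$ as we please.

\begin{theorem}\label{thm:constr}
Let $0<a_*<\rho_*$ and $\delta>0$. There is a regular checkerboard $\sigma$ with $|\sigma-1|<\delta$ such that $\ker H_\sigma(0)$ consists of the constants and $\A_\sigma=\diag(\rho_*,-a_*)$.
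\end{theorem}

\begin{proof}
Multiplying $\sigma$ by a constant close to $1$ multiplies $\A_\sigma$ by the same constant. So we may assume $\rho_*\ne1$ and $a_*\ne1$.

\smallskip\noindent\emph{Step 1: Parameters.}
If $a_*<1<\rho_*$, let $\lambda=1/2$. Otherwise choose $1<\lambda<\rho_*/a_*$. Put
\[
 \Delta_1=\sgn(\rho_*-1),\qquad \Delta_2=\sqrt\lambda\,\sgn(1-a_*).
\]
Take $\sigma^0$ from Lemma~\ref{lem:background} such that $\beta_\nu$ has the sign of $\Delta_\nu$. We require $|\beta_2/\beta_1|>1$ if $a_*>1$, and $|\beta_2/\beta_1|<\min\{1,\lambda^{-1/2}\}$ if $a_*<1$. Let $\alpha=\rho_*/\rho_0$ and $\alpha'=a_*/a_0$. If $\sigma^0$ is close enough to $1$, then one of the chains
\[
 1<\lambda<\alpha'\lambda<\alpha,\qquad \alpha'\lambda<\alpha<1<\lambda,\qquad \alpha'\lambda<\lambda<1<\alpha
\]
holds, according to whether $a_*>1$, $\rho_*<1$, or $a_*<1<\rho_*$. In each case the points $0,\alpha,\lambda$ interlace with $1,\alpha'\lambda$. Therefore
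\begin{equation}\label{eq:poly}
 \rho_0\tau^2(\alpha-\tau^2)(\lambda-\tau^2)-a_0\kappa^2(1-\tau^2)(\alpha'\lambda-\tau^2)
\end{equation}
has six simple real roots $\tau$ for $\kappa\ne0$, and four simple nonzero real roots for $\kappa=0$.

For $\theta\in[0,1]$ put $D_\nu=\theta\Delta_\nu+(1-\theta)\beta_\nu$ and $D_2'=\theta\alpha'\Delta_2+(1-\theta)\beta_2$. Then
\begin{equation}\label{eq:D}
 D_1^2\ \text{ and }\ D_2D_2'\ \text{ are positive and different.}
\end{equation}
Indeed, compare the coefficients of $\theta^2$, $\theta(1-\theta)$ and $(1-\theta)^2$. Those of $D_2D_2'$ are all larger if $a_*>1$ and all smaller if $a_*<1$.

Finally let $q_1^0=(x_1,0)$ and $q_2^0=(0,x_2)$, where $x_1,x_2>0$ are given by
\[
 2x_1^2=\rho_0(\alpha-1)\Delta_1,\qquad 2x_2^2=a_0(1-\alpha')\Delta_2 .
\]

\smallskip\noindent\emph{Step 2: The checkerboard.}
Let $q_1,q_2\in\R^2$ be close to $q_1^0,q_2^0$, and let $\eps>0$ be small. By Lemma~\ref{lem:submersion} and the implicit function theorem there is $\sigma_\eps=\sigma^0+\eps s+O(\eps^2)$, depending smoothly on $(\eps,q)$, such that
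\[
 \nabla_\xi\h_{0\nu}(0)=\eps q_\nu,\qquad \h_{\nu\nu}(0)=-\eps^2\Delta_\nu\qquad(\nu=1,2)
\]
and all other components of $\Phi(\sigma_\eps)$ vanish. Here $s$ contains only the harmonics $\pm\Omega_1,\pm\Omega_2$. By Lemma~\ref{lem:background}\,(iii), the derivative of $\h_{\mu\nu}(\xi,\cdot)$ in the direction $s$ vanishes for $\mu,\nu\ne0$ and all small $\xi$. With \eqref{eq:h0} we obtain
\begin{equation}\label{eq:h}
\begin{aligned}
 \h_{00}&=\A_0\xi\cdot\xi+O\big((\eps+|\xi|)|\xi|^2\big),\\
 \h_{0,\pm\nu}&=\pm\eps\,q_\nu\cdot\xi+O(\eps|\xi|^2),\\
 \h_{\pm\nu,\pm\nu}&=(1+O(|\xi|))\big(\pm\omega-\beta_\nu k^2+O(k^4)\big)-\eps^2\Delta_\nu+O(\eps^2|\xi|)
\end{aligned}
\end{equation}
for $\nu=1,2$. The remaining off-diagonal entries are $O(\eps^2|\xi|)$.

In particular, $\ker H_{\sigma_\eps}(0)$ consists of the constants. Reducing \eqref{eq:h} further to the constants and using Lemma~\ref{lem:vertex}\,(ii) gives
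\[
 \A_{\sigma_\eps}=\A_0+\frac{2}{\Delta_1}q_1q_1^T+\frac{2}{\Delta_2}q_2q_2^T+O(\eps).
\]
At $q=q^0$ the leading term equals $\diag(\rho_*,-a_*)$. As a function of the two entries of $q_1$ and the second entry of $q_2$, it is a local diffeomorphism into the symmetric matrices. By Brouwer's theorem we can choose $q=q(\eps)\to q^0$ such that $\A_{\sigma_\eps}=\diag(\rho_*,-a_*)$. It remains to verify the hypotheses of Lemma~\ref{lem:regular} for small $\eps$.

\smallskip\noindent\emph{Step 3: The eigenvalues near $1$ for small $k$.}
The eigenvalue $1$ of $M_{\sigma^0}(0)$ has multiplicity six. We claim that for all small $\eps>0$ and $k\ge0$ the real function $\omega\mapsto\det\h(\omega,k)$ has six distinct small zeros if $k>0$, and four distinct small nonzero zeros if $k=0$. It suffices to find them along a subsequence of any sequence $(\eps,k)\to0$.

We will divide the first row and column of $\h$ by a number $m_0$, and the other rows and columns by $m_1$. In each case the result converges, locally uniformly in a rescaled frequency $\tau$. The limit has a first entry $p$, couplings $\pm p_\nu$, further diagonal entries $\pm\tau-e_\nu$ or $-e_\nu$, and no other entries. In the first of these cases its determinant is
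\[
 (e_1^2-\tau^2)(e_2^2-\tau^2)\Big(p+\sum_{\nu=1,2}\frac{2e_\nu p_\nu^2}{e_\nu^2-\tau^2}\Big).
\]
In the second case the same formula holds with $\tau^2$ replaced by $0$. Every simple real root of the limit produces a sign change of $\det\h$.

Suppose first that $k/\eps^2\to\kappa<\infty$. With $\omega=\eps^2\tau$, $m_0=\eps^2$ and $m_1=\eps$, the limit is the polynomial \eqref{eq:poly}. This gives six zeros if $\kappa>0$, and four zeros of exact order $\eps^2$ if $\kappa=0$. If $\kappa=0$ and $k>0$, we also take $\omega=k\tau$, $m_0=k$ and $m_1=\eps$. The limit is $\lambda(\rho_*\tau^2-a_*)$, which gives two further zeros of order $k=o(\eps^2)$.

Suppose next that $k/\eps^2\to\infty$. With $\omega=k\tau$, $m_0=k$ and $m_1=\sqrt k$, the limit is $\tau^4(\rho_0\tau^2-a_0)$. This gives two zeros of exact order $k$. Now put $\zeta=\eps^2+k^2=o(k)$ and assume that $\eps^2/\zeta\to\theta$. With $\omega=\zeta\tau$, $m_0=k$ and $m_1=\sqrt\zeta$, we find $p=-a_0$, $p_1=0$, $p_2=\sqrt\theta\,x_2$ and $e_\nu=D_\nu$. The limit is
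\[
 -a_0(D_1^2-\tau^2)(D_2D_2'-\tau^2).
\]
By \eqref{eq:D} it gives four further zeros, of order $\zeta$. This proves the claim.

By Lemma~\ref{lem:vertex}\,(i), the six eigenvalues near $1$ are simple and unimodular for small $k>0$. At $k=0$, four of them are simple, unimodular and different from $1$. The other two equal $1$, with two independent fixed vectors from Lemma~\ref{lem:vertex}\,(ii). The same lemma shows that their branches are $\omega=\pm\sqrt{a_*/\rho_*}\,k+O(k^2)$.

\smallskip\noindent\emph{Step 4: The other eigenvalues.}
Let $k_0\in[0,\pi/26]$. At a simple eigenvalue of $M_{\sigma^0}(k_0)$, the reduced form is a real scalar function whose $\omega$-derivative does not vanish. It keeps a real zero for $(k,\sigma)$ near $(k_0,\sigma^0)$, so this eigenvalue stays unimodular.

By Lemma~\ref{lem:background}\,(iv), every multiple eigenvalue not treated in Step 3 is double and belongs to a collision with $0<k_c<\pi/26$. Since $g_c(\sigma_\eps)=0$, the whole reduced $2\times2$ matrix vanishes at $\xi_c(\sigma_\eps)$. The corresponding eigenvalue is therefore semisimple. The determinant of this matrix at $\xi_c(\sigma_\eps)+r(\tau,1)$, divided by $r^2$, is analytic in $(r,\tau)$. As $(r,\eps)\to0$ it converges to a quadratic polynomial with two different real roots. On a neighbourhood of $k_c$ that does not depend on $\eps$ we thus obtain two real branches, which meet only at $\xi_c(\sigma_\eps)$ and have different slopes there.

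Finitely many of the neighbourhoods from Steps 3 and 4 cover $[0,\pi/26]$, and negative $k$ follow by conjugation. Hence Lemma~\ref{lem:regular} applies to $\sigma_\eps$ for all small $\eps$.
\end{proof}

\section{Application to the G-Closure Problem}\label{sec:G}

For a symmetric tensor field $\A$ and compactly supported data $(u_0,m_0)\in H^1(\R)\times L^2(\R)$, a solution of the Cauchy problem is a function $u\in H^1_{\rm loc}([0,\infty)\times\R)$ with $u(0)=u_0$ and
\begin{equation}\label{eq:weak}
 \iint_{t>0}\A\nabla u\cdot\nabla\varphi\,dt\,dx+\int m_0\,\varphi(0,x)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\end{equation}
Equation \eqref{eq:wave} corresponds to the field $\diag(\rho,-a)$. We say that a sequence of media \emph{homogenizes} to a constant hyperbolic tensor $\A$ if, for all data, their solutions converge weakly in $H^1_{\rm loc}$ to the solution for $\A$. A Lorentz transformation now removes the restriction to diagonal tensors.

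\begin{theorem}\label{thm:main}
Let $\A$ be hyperbolic with $|c_\pm|<1$, and let $\delta>0$. There is a doubly periodic function $\sigma$ with $|\sigma-1|<\delta$, constant on the cells of a tiling by parallelograms, with the following properties.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that every solution of \eqref{eq:sigma} satisfies
\[
 \|\nabla u(t)\|_{L^2(\R)}\le C\|\nabla u(s)\|_{L^2(\R)}\qquad\text{for all }s,t\in\R.
\]
\item The media $\rho=a=\sigma(nt,nx)$ satisfy (i) with the same constant, and they homogenize to $\A$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $v_\pm=(1,c_\pm)$ we have $\A=\frac12\rho_*(v_+v_-^T+v_-v_+^T)$. Both vectors are timelike, so in a suitable Lorentz frame their velocities are opposite. In that frame $\A$ is diagonal and satisfies the hypothesis of Theorem~\ref{thm:constr}. Let $\sigma$ be the resulting checkerboard, viewed in the original frame. Equation \eqref{eq:sigma} is Lorentz invariant, and the original lines of constant time are the lines $\Sigma_s$ of Theorem~\ref{thm:energy}. This proves (i), and (i) is invariant under scaling.

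For (ii) we use the oscillating test functions of Murat and Tartar \cite{Tar09}. By (i), a subsequence of the solutions $u_n$ converges weakly in $H^1_{\rm loc}$ to some $u$, and their fluxes $J_n=\sigma(nz)(\partial_tu_n,-\partial_xu_n)$ converge weakly to some $J$. The transformed correctors of Lemma~\ref{lem:vertex} give solutions $n^{-1}U_\eta(nz)$. Their gradients converge weakly to $\eta$, and their fluxes $J_{\eta,n}$ converge weakly to $\A\eta$. All fluxes are divergence free, and
\[
 J_n\cdot(\nabla U_\eta)(nz)=J_{\eta,n}\cdot\nabla u_n .
\]
The div--curl lemma gives $J\cdot\eta=\A\eta\cdot\nabla u$, that is, $J=\A\nabla u$. We can thus pass to the limit in \eqref{eq:weak}. The limit problem has a unique solution, so the whole sequence converges.
\end{proof}

We return to the set $K$ in \eqref{eq:wave}, with maximal speed $c=\sqrt{a_2/\rho_1}$. Call a measurable medium with values in $K$ \emph{admissible} if its Cauchy problem is uniquely solvable and the solutions propagate with speed at most $c$. This holds, for instance, for the media of Theorem~\ref{thm:main} and for media that are Lipschitz in time. A sequence of admissible media is \emph{stable} if
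\[
 \|\nabla u_n(t)\|_{L^2}\le C\big(\|u_0'\|_{L^2}+\|m_0\|_{L^2}\big)\qquad\text{for almost all }t>0,
\]
with $C$ independent of $n$ and of the data. Let $G(K)$ be the set of hyperbolic tensors to which some stable sequence homogenizes.

\begin{corollary}\label{cor:G}
Let $\A$ be hyperbolic. If $\A\in G(K)$, then $|c_\pm|\le c$. If $|c_\pm|<c$, then $\A\in G(K)$, and $\A$ is attained by refining a single periodic composite with finitely many phases.
\end{corollary}

\begin{proof}
The bound on the support of solutions passes to weak limits. The limit equation has the solutions $f(x-c_\pm t)$, so $|c_\pm|\le c$.

Conversely, choose an interior point $(\rho',a')$ of $K$ whose speed $c'=\sqrt{a'/\rho'}$ exceeds $|c_\pm|$. In the variables $(t,x/c')$, the tensor $\A/\rho'$ has speeds of modulus less than one. Apply Theorem~\ref{thm:main} to it, with $\delta$ so small that $(\rho'\sigma,a'\sigma)\in K$.
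\end{proof}

In particular, every ordinary material $(\rho_*,a_*)$ with $a_*/\rho_*<a_2/\rho_1$ is a stable composite of materials from $K$, even if $\rho_*<\rho_1$ or $a_*>a_2$. The conservation of a common impedance \cite{Lur98} therefore has no approximate version. The constant in the energy estimate depends on $\A$ and on the contrast.

The result has limits. We do not decide which tensors on the boundary $\max|c_\pm|=c$ are attained, and we do not consider negative effective densities. The construction needs a continuum of available materials with a common wave speed. It therefore does not determine the G-closure of two fixed phases, and it is confined to one space dimension.

\end{document}
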